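\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\title{Local versions of the Carlitz--McConnel and Blokhuis--Sziklai theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be a prime and let $H$ be a proper subgroup of $\F_p^*$. By a theorem of Carlitz and McConnel, a function on $\F_p$ whose difference quotients all lie in $H$ is affine. We show that rigidity persists on arbitrary sparse domains. If such a function is defined only on a set of at least $|H|^{2/3+\eps}$ elements, then it agrees with a M\"obius transformation outside $O_\eps(\log p)$ points. For the subgroup of squares, earlier results needed a domain of size $p-O(\sqrt p)$. The same proof gives a version of the Blokhuis--Sziklai theorem for cliques of size $p^{2/3+\eps}$ in generalized Paley graphs of order $p^2$.
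\end{abstract}
\maketitle

\section{Introduction}
The letter $p$ always denotes a prime. For a prime power $q$, we write $\F_q$ for the field of order $q$ and $\F_q^*$ for its multiplicative group. Our starting point is the following classical theorem.

\begin{thm}[Carlitz \cite{C60}, McConnel \cite{M62}]\label{thm:CM}
Let $q$ be a power of $p$ and let $H$ be a proper subgroup of $\F_q^*$. Suppose that $f:\F_q\to\F_q$ satisfies
\begin{equation}\label{eq:f}
\frac{f(x)-f(y)}{x-y}\in H
\end{equation}
for all distinct $x,y$. Then $f$ has the form $f(x)=ax^{p^j}+b$.
\end{thm}

For a set $U$ of points in an affine plane, let $\mathcal D_U$ be the set of \emph{directions} of $U$, that is, the slopes of the lines through two of its points. Condition \eqref{eq:f} says that the graph of $f$ has all its directions in $H$. Lov\'asz and Schrijver \cite{LS83} used this viewpoint to deduce the prime case of Theorem~\ref{thm:CM} from R\'edei's theorem on directions. More recently, Yip \cite{Y25} replaced $H$ by a set $D$ with $|DD^{-1}D^{-1}|\le (q+1)/2$, and Xiong and Yip \cite{XY26} treated unions of cosets of a subgroup in large characteristic.

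These arguments need $f$ to be defined on the whole field. We ask how much of the field is really needed.

\subsection{A local Carlitz--McConnel theorem}
Let $X\subseteq\F_p$ and let $f:X\to\F_p$ satisfy \eqref{eq:f}. When $p\equiv1\pmod 4$ and $H$ is the group of squares, such maps are exactly the isomorphisms between induced subgraphs of the Paley graph $P_p$.

Sz\H{o}nyi \cite{Szo99} proved that $m\le p$ non-collinear points of $\F_p^2$ have at least $(m+3)/2$ directions. Hence $f$ is affine if $|X|\ge 2|H|-2$. For the squares, Kiem and Wei \cite{KW26} recently obtained the same conclusion for $|X|\ge p-\sqrt p/3$, as the rigidity input to their proof that Paley graphs are fractalizers. We know of no earlier result for the squares on substantially smaller domains. On such domains there are other solutions.

\begin{ex}\label{ex}
Take $X=H$ and $f(x)=-1/x$. The difference quotients are $1/(xy)\in H$.

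Alternatively, take $X=\{0\}\cup\{x\ne0:1-1/x\in H\}$, and put $f(0)=1$ and $f(x)=x$ for $x\ne 0$. Again \eqref{eq:f} holds and $|X|=|H|$. Here $f$ is the identity except at one point.
\end{ex}

Our main result says that M\"obius transformations and a few exceptional points account for all solutions, even when $X$ is very sparse.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a constant $C$ with the following property. Let $H$ be a proper subgroup of $\F_p^*$, and let $X\subseteq\F_p$ satisfy $|X|\ge |H|^{2/3+\eps}$. If $f:X\to\F_p$ satisfies \eqref{eq:f} for all distinct $x,y\in X$, then there are $a,b,c,d\in\F_p$ with $ad\ne bc$ such that
\[
f(x)=\frac{ax+b}{cx+d}
\]
for all but at most $C\log(2+|H|/|X|)$ elements $x\in X$.
\end{thm}

In particular, an isomorphism between two induced subgraphs of $P_p$ with at least $p^{2/3+\eps}$ vertices is a M\"obius transformation outside $O_\eps(\log p)$ vertices. We also obtain the threshold for the conclusion of Theorem~\ref{thm:CM} itself. By Example~\ref{ex}, it is sharp up to the additive constant.

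\begin{cor}\label{cor:main}
There is an absolute constant $C_0$ with the following property. If $H$ is a proper subgroup of $\F_p^*$, $X\subseteq \F_p$ has more than $|H|+C_0$ elements, and $f:X\to\F_p$ satisfies \eqref{eq:f}, then $f(x)=ax+b$ on all of $X$.
\end{cor}

Thus an isomorphism between induced subgraphs of $P_p$ with more than $p/2+C_0$ vertices extends to an automorphism.

\subsection{A local Blokhuis--Sziklai theorem}
Theorem~\ref{thm:CM} has a companion for cliques.

\begin{thm}[Blokhuis \cite{B84}, Sziklai \cite{Szi99}]\label{thm:BS}
Let $d\ge2$ divide $q+1$, and let $S$ be the subgroup of index $d$ in $\F_{q^2}^*$. Every set $A\subseteq\F_{q^2}$ of size $q$ with $A-A\subseteq S\cup\{0\}$ is an affine $\F_q$-line.
\end{thm}

Extensions to unions of cosets, still for $|A|=q$, appear in \cite{AY22,XY26}. For $d=2$ there are also maximal cliques of size about $q/2$ which, apart from at most two points, lie on a line \cite{BEHW96} or on a circle \cite{GKSV18}. In $\F_{p^2}$, a \emph{circle} is a set $\{z:(z-c)^{p+1}=r\}$ with $c\in\F_{p^2}$ and $r\in\F_p^*$.

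\begin{thm}\label{thm:main2}
Let $d\ge2$ divide $p+1$, put $t=(p+1)/d$, and let $S$ be the subgroup of index $d$ in $\F_{p^2}^*$. Let $A\subseteq\F_{p^2}$ satisfy $A-A\subseteq S\cup\{0\}$ and $|A|\ge t^{2/3+\eps}$. Then all but $O_\eps(\log(2+t/|A|))$ points of $A$ lie on one affine $\F_p$-line or on one circle. Moreover, if $|A|>t+C_0$, then $A$ is contained in a line.
\end{thm}

\subsection{Directions that are roots of unity}
Both theorems come from the following statement. We write $\mu_t$ for the group of $t$-th roots of unity.

\begin{thm}\label{thm:curve}
For every $\eps>0$ there is a constant $C$ with the following property. Let $F$ be an algebraically closed field of characteristic $p\ge 3t/2$. Let $U\subseteq F^2$ be a finite set with $\mathcal D_U\subseteq\mu_t$ and $|U|\ge t^{2/3+\eps}$. Then some irreducible curve of degree at most $C$ contains at least $|U|/C$ points of $U$.
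\end{thm}

The hypothesis says that $(x(a)-x(b))^t=(y(a)-y(b))^t$ for $a,b\in U$, where $x,y$ are the coordinates. We take a product of these powers over several points $b$, multiply it by polynomials in those points of degree about $t^{1/3}$, and consider the span as $a$ varies. If every factor is written in terms of $y$, a differential equation shows that the span is small. If half of the factors are written in terms of $x$, the span controls the Hilbert function of $U$ in degree about $t^{2/3}$. Comparing the two shows that this Hilbert function is as small as that of a curve of bounded degree.

The closest earlier work is Cochrane's recent bound $O(p^{2/5})$ for the clique number of $P_p$ \cite{Co26}. The use of low-degree multipliers with a differential equation is his idea, and Lemma~\ref{lem:upper} is a many-variable form of his reduction. Proposition~\ref{prop:rank} plays the role of his nonvanishing lemma for two factors. Like that lemma, it rests on a local analysis at the zeros of the factors and a Wronskian count as in \cite{GK16}. Here we need many factors and multipliers on a curve, and the proof is different. The device of raising the exponent $t$ slightly is due to Hanson and Petridis \cite{HP21}.

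Our method does not cover unions of cosets, or Theorems~\ref{thm:CM} and~\ref{thm:BS} for non-prime $q$. We do not expect the exponent $2/3$ to be optimal. However, every permutation of a clique of $P_p$ satisfies \eqref{eq:f}, so replacing $2/3$ by $0$ would bound the clique number by $p^{o(1)}$.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects auxiliary results, and Section~\ref{sec:rank} establishes the key rank estimate. Theorem~\ref{thm:curve} is proved in Section~\ref{sec:curve}. The remaining results are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}
From now on $F$ is an algebraically closed field of characteristic $p$. A \emph{curve} $\C$ is an irreducible curve $G(X,Y)=0$ in $F^2$, and its \emph{bidegree} is $(\deg_XG,\deg_YG)$. By B\'ezout's theorem, coprime polynomials of bidegrees $(i,j)$ and $(i',j')$ have at most $ij'+i'j$ common zeros.

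Places and divisors refer to the smooth projective model of $\C$. The degree of a rational function is its number of poles. For an effective divisor $\Delta$, the Riemann--Roch space $\mathcal L(\Delta)$ has dimension at most $\deg\Delta+1$, and its nonzero elements have at most $\deg \Delta$ zeros. A tensor product of $m$ spaces of regular functions on $\C$ is viewed as a space of functions on $\C^m$. A product of two vector spaces means the span of all products.

Our first lemma is a form of Dyson's lemma \cite{D47}.

\begin{lem}\label{lem:dyson}
Let $x$ be a regular function of degree $\delta\ge 1$ on a curve $\C$. Let $E\ge\delta$, and let $\Delta$ be an effective divisor of degree at most $2E$. Let $P(T)$ be a nonzero polynomial of degree at most $D<p$ whose coefficients are regular functions in $\mathcal L(\Delta)$. Then for every finite $V\subseteq \C$ and every $n\ge1$,
\[
\sum_{b\in V}\min\{n,\ord_{T=x(b)}P(T,b)\}\le \frac{2E|V|}{\delta}+2En+5ED.
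\]
\end{lem}
\begin{proof}
Let $K$ be the function field of $\C$. For a place $v$ and a nonzero $R\in K[T]$, let $v(R)$ be the least valuation of a coefficient of $R$. Put $h(R)=-\sum_v v(R)\ge0$. By Gauss's lemma, $h$ is additive on products. We have $h(P)\le2E$ and $h(T-x)=\delta$.

At most $2E$ points $b$ have $P(T,b)=0$, and they contribute at most $2En$. For each other $b\in V$, choose a place $v_b$ centered at $b$. Given $R$, scale it so that $v_b(R)=0$, and let $o_b(R)$ be the multiplicity of $x(b)$ as a root of its reduction at $v_b$. Then $o_b$ is additive on products, and $o_b(P)$ is the order in the statement.

The factor $T-x$ occurs in $P$ at most $2E/\delta$ times, so it contributes at most $2E|V|/\delta$. Let $R$ be any other irreducible factor, of degree $d$. Since $d<p$, the resultant of $R$ and $R'$ is nonzero. Its valuation is at least $(2d-1)v(R)$ at every place $v$. At $v_b$ it exceeds this bound by at least $o_b(R)-1$, because the reduced Sylvester matrix has at least this corank. Summing over all places gives
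\[
\sum_b\max\{0,o_b(R)-1\}\le(2d-1)h(R).
\]
Also $R(x)\neq0$, and $v(R(x))\ge v(R)+d\min\{0,v(x)\}$ at every place. The inequality is strict at $v_b$ if $o_b(R)\ge1$. So there are at most $h(R)+d\delta$ such points $b$. Therefore $\sum_b o_b(R)\le 2dh(R)+d\delta$. Summing over these factors with multiplicity gives at most $4ED+D\delta\le5ED$.
\end{proof}

The next lemma supplies our upper bound; compare \cite[Section 3.2]{Co26}.

\begin{lem}\label{lem:upper}
Let $y$ be a nonzero regular function on a curve $\C$, and let $1\le t\le p$. Let $\R'$ and $\R$ be spaces of regular functions, of dimensions $q'$ and $q$, with $\R'+y\R'\subseteq \R$. Then the functions
\[
u\longmapsto Q(u)\prod_{i=1}^m(z-y(u_i))^t\qquad(Q\in\R^{\otimes m},\ z\in F)
\]
on $\C^m$ span a space of dimension at most $(m+1)q^m+m^2tq^{m-1}(q-q')$.
\end{lem}
\begin{proof}
Write $\Pi(T)=\prod_i(T-y(u_i))=\sum_i\pi_iT^i$ and $\Pi^t=\sum_rg_rT^r$. Put $\mathcal S_r=\sum_{i\le r}g_i\R^{\otimes m}$. The span in question is contained in $\mathcal S_{mt}$. Comparing coefficients in $\Pi\cdot(\Pi^t)'=t\,\Pi'\,\Pi^t$ gives
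\[
r\pi_0g_r=\sum_{i\ge1}(ti+i-r)\pi_ig_{r-i}.
\]
Each $\pi_i$ is multilinear in the $y(u_j)$, and $\pi_0=\pm\prod_j y(u_j)$. If $p\nmid r$, it follows that $g_r(y\R')^{\otimes m}\subseteq\mathcal S_{r-1}$, so that
\[
\dim(\mathcal S_r/\mathcal S_{r-1})\le q^m-q'^m\le mq^{m-1}(q-q').
\]
There are at most $m+1$ multiples of $p$ in $[0,mt]$, and each contributes at most $q^m$.
\end{proof}

We also use Petridis's proof of Pl\"unnecke's inequality \cite{P12}, in a linear form as in \cite{L14}.

\begin{lem}\label{lem:pet}
Let $L\ge1$ and $\mathcal P=F[X]_{\le L}$. Let $A\subseteq\mathcal P$ be a subspace of dimension at least $cL>0$. Then there is a nonzero subspace $A'\subseteq A$ such that
\[
\dim(A'\mathcal PZ)\le (3/c)\dim(A'Z)
\]
for every finite-dimensional subspace $Z$ of every $F[X]$-module.
\end{lem}
\begin{proof}
Choose a nonzero $A'\subseteq A$ minimizing $\kappa=\dim(A'\mathcal P)/\dim A'$. Then $\kappa\le3/c$. We prove the inequality with $\kappa$ in place of $3/c$, by induction on $\dim Z$. Write $Z=Z_0+Fz$ and put $A''=\{g\in A':gz\in A'Z_0\}$. Then
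\[
\dim (A'Z)-\dim (A'Z_0)=\dim A'-\dim A''.
\]
Since $A''\mathcal Pz\subseteq A'\mathcal PZ_0$, minimality gives
\[
\dim(A'\mathcal PZ)-\dim(A'\mathcal PZ_0)\le\dim(A'\mathcal P)-\dim(A''\mathcal P)\le\kappa(\dim A'-\dim A'').\qedhere
\]
\end{proof}

The following lemma will produce the curve in Theorem~\ref{thm:curve}. For a finite $U\subseteq F^2$ and $e\ge1$, put
\[
\mathcal O(U,e)=\prod_{a\in U}F[X,Y]\big/\big((X-x(a))^e,(Y-y(a))^e\big).
\]

\begin{lem}\label{lem:hilbert}
For every $c\in(0,1)$ there is a constant $C$ with the following property. Let $L\ge Ce$, and let $U\subseteq F^2$ be a finite set with $|U|\ge CL/e$ on which $x$ and $y$ are injective. Let $A\subseteq F[X]_{\le L}$ and $B\subseteq F[Y]_{\le L}$ be subspaces of dimension at least $cL$. Suppose that the image of $AB$ in $\mathcal O(U,e)$ has dimension at most $eL/c$. Then some curve of bidegree at most $(C,C)$ contains at least $|U|/C$ points of $U$.
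\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:pet} once in each variable, and choose nonzero $g_1\in A'$ and $g_2\in B'$. Then the image of $g_1g_2F[X]_{\le L}F[Y]_{\le L}$ in $\mathcal O(U,e)$ has dimension at most $9eL/c^3$. Let $U'$ be the set of $a\in U$ with $\ord_{x(a)}g_1\le e/2$ and $\ord_{y(a)}g_2\le e/2$. Then $|U'|\ge|U|-4L/e\ge|U|/2$.

Put $\ell=\lfloor L/(4e)\rfloor$. Let $h$ be the dimension of the space of functions on $U'$ given by polynomials of bidegree at most $(\ell,\ell)$. Choose $h$ points $a\in U'$ and such polynomials $\lambda_a$, with $\lambda_a$ equal to $1$ at $a$ and to $0$ at the other chosen points. The polynomials
\[
\lambda_a^{2e}(X-x(a))^i(Y-y(a))^j\qquad(0\le i,j<e/2)
\]
have bidegree at most $(L,L)$. Their products with $g_1g_2$ are linearly independent in $\mathcal O(U,e)$, as one sees by projecting to the factor at each chosen point. Hence $he^2/4\le9eL/c^3$. So $h\le C_1\ell$, where $C_1=\lceil300/c^3\rceil$. We may assume that $\ell\ge C_1$ and $|U|>8C_1^2\ell$.

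Since $(\ell+1)(C_1+1)>h$, some nonzero polynomial of bidegree at most $(\ell,C_1)$ vanishes on $U'$. Its factors in $F[X]$ account for at most $\ell$ points, and it has at most $C_1$ other irreducible factors. One of these defines a curve $\C$ containing at least $|U|/(4C_1)$ points of $U'$. Let $(d_1,d_2)$ be its bidegree, so that $d_1\le\ell$ and $d_2\le C_1$.

Suppose that $d_1>C_1$, and put $J=\lfloor C_1\ell/d_1\rfloor\le\ell$. Since $d_1(J+1)>h$, some nonzero polynomial of bidegree at most $(d_1-1,J)$ vanishes on $U'$. It does not vanish identically on $\C$, because its degree in $X$ is too small. So $|U'\cap\C|\le d_1d_2+d_1J\le2C_1\ell$, a contradiction. Thus $d_1\le C_1$.
\end{proof}

Finally, we record a result that is needed only for small subgroups.

\begin{thm}[Corvaja--Zannier {\cite[Theorem 2]{CZ13}}]\label{thm:CZ}
Let $u_1,u_2$ be rational functions on a smooth projective curve of genus $g$ over $F$. Suppose that they have nonzero differentials and are multiplicatively independent modulo $F^*$. Let $\mathcal Z$ be the set of their zeros and poles, and put $\chi=|\mathcal Z|+2g-2$. Then
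\[
\sum_{v\notin\mathcal Z}\min\{v(1-u_1),v(1-u_2)\}\le\max\Big\{3\sqrt[3]2\,(\chi\deg u_1\deg u_2)^{1/3},\ \frac{12\deg u_1\deg u_2}p\Big\}.
\]
\end{thm}

\section{A rank estimate}\label{sec:rank}
Fix $0<\eps\le1/4$ and put $k=\lceil4/\eps\rceil$. In this section and the next, $t$ is large in terms of $\eps$ and $p\ge3t/2$. Implied constants depend only on $\eps$, and $o(1)$ refers to $t\to\infty$.

\begin{prop}\label{prop:rank}
Let $s$ be an integer with $t\le s\le1.1t$. Let $x$ be a regular function of degree $\delta\ge1$ on a curve $\C$. Let $\delta\le E\le t^{9/10}$, and let $\Delta$ be an effective divisor of degree at most $2E$. Suppose that:
\begin{enumerate}
\item $\Q_1,\dots,\Q_k\subseteq\mathcal L(\Delta)$ are nonzero spaces of regular functions, and $\Q_1$ has a basis that is linearly independent over $F(x)$;
\item $V_1,\dots,V_k\subseteq\C$ are disjoint finite sets of size at least $t^{\eps/3}E$, and $x$ is injective on their union.
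\end{enumerate}
Put $\Q=\Q_1\otimes\dots\otimes\Q_k$. For $u\in V_1\times\dots\times V_k$, let $\ev_u\in\Q^*$ be evaluation at $u$, and put
\[
\gamma_u(T)=\prod_{i=1}^k(T-x(u_i))^s,\qquad w_u=\ev_u\otimes\gamma_u\in\Q^*\otimes F[T].
\]
Then the span $W$ of the $w_u$ has dimension at least $s\dim\Q/(10k^2)$.
\end{prop}

\begin{proof}
For $1\le j\le k$, define $\Q^{(j)}$, $\gamma_u$, $w_u$ and $W_j$ in the same way from the first $j$ factors. Put $q_j=\dim\Q^{(j)}$, and fix a basis of $\Q^{(j)}$.

For $\nu\le s$, consider the matrix with entries $Q(u)\gamma_u^{(r)}(T)$. Its rows are indexed by $u\in V_1\times\dots\times V_j$, and its columns by pairs $(Q,r)$ with $Q$ in the basis and $0\le r<\nu$. Let $\rho_j(\nu)$ be its rank over $F(T)$, and let $\rho_j(\nu,z)$ be its rank at $T=z$. Since $\nu<p$, the latter is the dimension of the image of $W_j$ modulo $(T-z)^\nu$. Clearly $\rho_j(\nu,z)\le\rho_j(\nu)\le\dim W_j$.

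Write $\partial=d/dT$. An operator $\sum_rP_r\partial^r$ with $P_r\in\Q^{(j)}\otimes F[T]$ maps $(\Q^{(j)})^*\otimes F[T]$ to $F[T]$. We call it a \emph{relation at level $j$} if it annihilates $W_j$. The relations are precisely the polynomial dependences among the columns above. Composing a relation on the left with $\partial$ raises its order by one and keeps its leading coefficient. Hence $\rho_j(\nu+1)-\rho_j(\nu)$ is nonincreasing in $\nu$, and
\[
\iota_j(\nu)=1-\frac{\rho_j(\nu)}{q_j\nu}
\]
is nondecreasing.

Put
\[
\lambda=t^{\eps/4},\qquad M^*=\lfloor s/(4k^2)\rfloor,\qquad M_j=\min\{M^*,\lceil\lambda^jE/\delta\rceil\}.
\]
Then $M_k=M^*$, $M_{j+1}\le2\lambda M_j$ and $E/\delta=o(M_j)$. We will prove that
\begin{equation}\label{eq:goal}
\iota_1(M_1)=0,\qquad \iota_{j+1}(M_{j+1})\le\iota_j(M_j)+\frac1{4k}+o(1)\quad(1\le j<k).
\end{equation}
This gives $\iota_k(M^*)\le1/2$. Thus $\dim W\ge q_kM^*/2$, and the proposition follows.

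For the first assertion in \eqref{eq:goal}, suppose that there is a nonzero relation at level $1$ of order less than $M_1$. Specialize $T$ to some $z\notin x(V_1)$ at which its coefficients do not all vanish. Since $M_1\le s<p$, we obtain a function $\sum_{r<M_1}Q_r\cdot(z-x)^{M_1-1-r}$ that vanishes on $V_1$, with $Q_r\in\Q_1$ not all zero. This function is nonzero by assumption (1). It has at most $2E+M_1\delta<|V_1|$ poles, a contradiction.

Now fix $j<k$, and write
\[
n=M_j,\qquad M=M_{j+1},\qquad D=4k^2M,\qquad R=M+n,\qquad q=q_j.
\]
Note that $D\le s$, $R\le s$ and $s+n<p$.

\begin{claim}\label{cl:wronsk}
Put $\omega(z)=\sum_{\nu=1}^n(\rho_j(\nu)-\rho_j(\nu,z))$. Then $\sum_{b\in V_{j+1}}\omega(x(b))\le kqn^2$.
\end{claim}
\begin{poc}
Put $N=\rho_j(n)$. Choose $N$ independent columns greedily, so that for every $\nu\le n$ exactly $\rho_j(\nu)$ of them have $r<\nu$. Choose $N$ rows for which the resulting minor $\mathcal W(T)$ is nonzero. Row $u$ is divisible by $\prod_i(T-x(u_i))^{s-n}$, and the quotients have degree at most $kn$. So $\mathcal W$ has at most $knN\le kqn^2$ zeros outside $x(V_1\cup\dots\cup V_j)$, counted with multiplicity. It now suffices to show that $\ord_z\mathcal W\ge\omega(z)$.

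Replace the chosen $w_u$ by a basis of their span adapted to the order of vanishing at $z$, with orders $o_1,\dots,o_N$. This multiplies $\mathcal W$ by a nonzero constant. At most $\rho_j(\nu,z)$ of the $o_i$ are less than $\nu$. The entry in row $i$ and column $(Q,r)$ vanishes to order at least $\min\{o_i,n\}-r$. Hence
\[
\ord_z\mathcal W\ge\sum_i\min\{o_i,n\}-\sum_{(Q,r)}r\ge\sum_{\nu=1}^n\big(N-\rho_j(\nu,z)\big)-\sum_{\nu=1}^n\big(N-\rho_j(\nu)\big)=\omega(z).\qedhere
\]
\end{poc}

Using our basis of $\Q^{(j)}$, we regard an element of $\Q^{(j+1)}\otimes F[T]$ as a vector with $q$ coordinates in $\Q_{j+1}\otimes F[T]$. The \emph{pivot} of a nonzero relation at level $j+1$ is the position of the last nonzero coordinate of its leading coefficient. Let $\Sigma$ be the set of pivots of those relations that have order less than $M$ and coefficients of degree less than $D$ in $T$.

\begin{claim}\label{cl:siegel}
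We have $|\Sigma|/q\ge\iota_{j+1}(M)-1/(4k)$.
\end{claim}
\begin{poc}
The operators of the permitted order and degree form a space of dimension $q_{j+1}MD$. To be a relation, such an operator need only annihilate $\rho_{j+1}(M)$ rows that span the row space over $F(T)$. After division by $\prod_i(T-x(u_i))^{s-M}$, each row imposes at most $D+kM$ linear conditions. So these relations form a space of dimension at least
\[
q_{j+1}MD-\rho_{j+1}(M)(D+kM)\ge q_{j+1}MD\Big(\iota_{j+1}(M)-\frac1{4k}\Big).
\]
Filter this space by order and then by pivot. There are at most $M|\Sigma|$ nonzero quotients, each of dimension at most $D\dim\Q_{j+1}$. The claim follows.
\end{poc}

For each $\sigma\in\Sigma$, choose a relation with pivot $\sigma$ as above. Compose it with a power of $\partial$ to get a relation $\mathsf L_\sigma$ of order exactly $M$. The $\sigma$-th coordinate of its leading coefficient is a nonzero $P_\sigma\in\Q_{j+1}\otimes F[T]$ of degree less than $D$. For $b\in V_{j+1}$, put
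\[
o_\sigma(b)=\min\{n,\ord_{T=x(b)}P_\sigma(T,b)\}.
\]

\begin{claim}\label{cl:local}
For every $b\in V_{j+1}$,
\[
|\Sigma|\binom{n+1}2-n\sum_{\sigma\in\Sigma}o_\sigma(b)\le\iota_j(n)\,q\binom{n+1}2+\omega(x(b)).
\]
\end{claim}
\begin{poc}
Put $z=x(b)$ and $\zeta=T-z$. Let $\N$ be the space of operators
\[
\mathsf L=\sum_{r\le R}\sum_{i\ge0}c_{r,i}\,\zeta^i\partial^r\qquad(c_{r,i}\in\Q^{(j)})
\]
that annihilate $\zeta^sW_j$. Give $\zeta^i\partial^r$ the weight $i-r+R\ge0$. Let $\N_m$ consist of the elements of $\N$ all of whose terms have weight at least $m$. We estimate $\dim(\N/\N_n)$ in two ways.

Let $\Lambda_\nu\subseteq(\Q^{(j)})^*$ be the space of coefficients of $\zeta^\nu$ in those elements of $W_j$ that are divisible by $\zeta^\nu$. Then $\sum_{\nu\le m}\dim\Lambda_\nu=\rho_j(m+1,z)$. Write $(\theta)_i=\theta(\theta-1)\cdots(\theta-i+1)$. For $m<n$ and $\mathsf L\in\N_m$, put
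\[
\pi_{\mathsf L}(\theta)=\sum_{i=0}^m c_{R-m+i,\,i}\,(\theta-R+m)_i.
\]
This is a polynomial of degree at most $m$ with coefficients in $\Q^{(j)}$. It is zero exactly when $\mathsf L\in\N_{m+1}$.

Let $\nu\le m$, and let $w=\xi\zeta^\nu+\cdots$ be an element of $W_j$. The coefficient of $\zeta^{s+\nu+m-R}$ in $\mathsf L(\zeta^sw)=0$ is
\[
(s+\nu)_{R-m}\,\langle\pi_{\mathsf L}(s+\nu),\xi\rangle.
\]
The first factor is nonzero, since $R\le s$ and $s+\nu<p$. So $\pi_{\mathsf L}(s+\nu)$ is orthogonal to $\Lambda_\nu$ for $0\le\nu\le m$. These $m+1$ values determine $\pi_{\mathsf L}$. Therefore $\dim(\N_m/\N_{m+1})\le q(m+1)-\rho_j(m+1,z)$. Summing over $m<n$ and using the monotonicity of $\iota_j$, we get
\[
\dim(\N/\N_n)\le\sum_{\nu=1}^n\big(q\nu-\rho_j(\nu,z)\big)\le\iota_j(n)\,q\binom{n+1}2+\omega(z).
\]

For the lower bound, evaluate the factor $\Q_{j+1}$ of $\mathsf L_\sigma$ at $b$. The resulting operator $\mathsf L_{\sigma,b}$ annihilates $\zeta^sW_j$. Hence $\N$ contains the operators
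\[
\zeta^i\partial^l\mathsf L_{\sigma,b}\qquad(\sigma\in\Sigma,\ 1\le l\le n,\ 0\le i<l-o_\sigma(b)).
\]
They are linearly independent modulo $\N_n$. Indeed, in a nontrivial linear combination take the largest $l$ that occurs, then the largest $\sigma$, and then the smallest $i$. The $\sigma$-th coordinate of the coefficient of $\zeta^{i+o_\sigma(b)}\partial^{M+l}$ is nonzero, and this term has weight $i+o_\sigma(b)+n-l<n$. The number of these operators is at least the left side of the claimed inequality.
\end{poc}

By Lemma~\ref{lem:dyson}, the average of $o_\sigma(b)$ over $b\in V_{j+1}$ is at most
\[
\frac{2E}\delta+\frac{2En+5ED}{|V_{j+1}|}=o(n),
\]
because $D\le8k^2t^{\eps/4}n$ and $|V_{j+1}|\ge t^{\eps/3}E$. By Claim~\ref{cl:wronsk}, the average of $\omega(x(b))$ is $o(qn^2)$. Averaging Claim~\ref{cl:local} therefore gives $|\Sigma|/q\le\iota_j(n)+o(1)$. Together with Claim~\ref{cl:siegel}, this proves \eqref{eq:goal}.
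\end{proof}

\section{Proof of Theorem~\ref{thm:curve}}\label{sec:curve}
We may assume that $\eps\le1/4$. Since $U$ is covered by $t$ lines through any one of its points, we may also assume that $t$ is large. The hypothesis implies that $x$ and $y$ are injective on $U$, and that
\begin{equation}\label{eq:id}
(x(a)-x(b))^t=(y(a)-y(b))^t\qquad\text{for all }a,b\in U.
\end{equation}
Put $e=\lceil t^{1/3}\rceil$ and $s=t+e$.

We first choose an auxiliary curve, whose degree may be large. Take $n_0=\lceil t^{2/3+\eps}\rceil$ points of $U$. Some nonzero polynomial of degree at most $\sqrt{n_0}$ in each variable vanishes on them. By averaging, one of its irreducible factors $G$ defines a curve $\C$ containing at least $\frac12\sqrt{n_0}\,(\delta_x+\delta_y)$ of these points, where $\delta_x=\deg_YG$ and $\delta_y=\deg_XG$. The functions $x$ and $y$ are then nonconstant on $\C$, of degrees $\delta_x$ and $\delta_y$. By symmetry we may assume that $\delta_x\ge\delta_y$. Put
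\[
E=e\delta_x,\qquad e'=\lfloor E/\delta_y\rfloor.
\]
Then $e\le e'\le E\le t^{9/10}$ and $|U\cap\C|\ge\frac14t^{\eps/2}E$. Choose disjoint sets $V_1,\dots,V_k\subseteq U\cap\C$ of size at least $t^{\eps/3}E$, and put $\mathbf V=V_1\times\dots\times V_k$.

Let $\R(i,j)$ be the space of functions on $\C$ spanned by the $x^\alpha y^\beta$ with $0\le\alpha<i$ and $0\le\beta<j$. Put $\R_0=\R(e,e')$ and $\R=\R(2e,2e')$, with dimensions $q_0$ and $q$. Then $q\le4q_0$. Moreover, $\R_0\subseteq\mathcal L(\Delta)$ for an effective divisor $\Delta$ of degree at most $2E-2$. Thus
\begin{equation}\label{eq:q0}
q_0\le\min\{ee',2E\}.
\end{equation}
Let $\mathcal S$ be the space of functions on $\mathbf V\times\mathbf V$ spanned by
\[
(u,u')\longmapsto Q(u,u')\prod_{i=1}^k(x(a)-x(u_i))^t\prod_{i=1}^k(y(a)-y(u_i'))^t\qquad(a\in U,\ Q\in\R^{\otimes2k}).
\]

\begin{claim}\label{cl:small}
We have $\dim\mathcal S=O(q_0^{2k}t/e')$.
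\end{claim}
\begin{poc}
By \eqref{eq:id}, we may replace $x$ by $y$ in the first product. So Lemma~\ref{lem:upper} applies with $m=2k$ and $\R'=\R(2e,2e'-1)$. Multiplication by $y$ maps $\R(2e,j)/\R(2e,j-1)$ onto $\R(2e,j+1)/\R(2e,j)$. The dimensions of these quotients are therefore nonincreasing, and $q-\dim\R'\le q/(2e')$. The claim follows since $q\le4q_0$ and $e'\le t$.
\end{poc}

We now apply Proposition~\ref{prop:rank} twice, both times with $\Q_2=\dots=\Q_k=\R_0$. For the function $x$, we take $\Q_1=\R(1,\min\{e',\delta_x\})$. For the function $y$, we take $\Q_1=\R(\min\{e,\delta_y\},1)$. In each case the monomial basis of $\Q_1$ has the required independence. We obtain spaces
\[
W\subseteq\Q^*\otimes F[X]_{\le L},\qquad \widetilde W\subseteq\widetilde\Q^*\otimes F[Y]_{\le L},\qquad\text{where }L=ks.
\]
Put $N=\dim\Q$ and $\widetilde N=\dim\widetilde\Q$. Then $\dim W\ge NL/(10k^3)$ and $\dim\widetilde W\ge\widetilde NL/(10k^3)$. By \eqref{eq:q0} and the inequality $e'\delta_y\ge E/2$,
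\begin{equation}\label{eq:N}
N\ge\frac{q_0^k}{2e},\qquad \widetilde N\ge\frac{q_0^k}{4e'}.
\end{equation}

\begin{claim}\label{cl:image}
The image of $W\otimes\widetilde W$ in $\Q^*\otimes\widetilde\Q^*\otimes\mathcal O(U,e)$ has dimension at most $\dim\mathcal S$.
\end{claim}
\begin{poc}
Write $\gamma_u(X)=\prod_i(X-x(u_i))^s$ and $\widetilde\gamma_{u'}(Y)=\prod_i(Y-y(u_i'))^s$. Row rank equals column rank, so the image has the same dimension as the span of the functions
\[
(u,u')\longmapsto Q(u)\gamma_u^{(r)}(x(a))\cdot\widetilde Q(u')\widetilde\gamma_{u'}^{(r')}(y(a)),
\]
where $Q\in\Q$, $\widetilde Q\in\widetilde\Q$, $a\in U$ and $0\le r,r'<e$. Since $s=t+e$, the derivative $\gamma_u^{(r)}(x(a))$ is $\prod_i(x(a)-x(u_i))^t$ times a polynomial of degree at most $e$ in each $x(u_i)$. The same holds for $y$. As $\Q,\widetilde\Q\subseteq\R_0^{\otimes k}$ and $e\le e'$, all these functions lie in $\mathcal S$.
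\end{poc}

Choose bases, and view the elements of $W$ and $\widetilde W$ as vectors of polynomials. Let $A_i\subseteq F[X]_{\le L}$ be the space of $i$-th coordinates of those elements of $W$ whose earlier coordinates vanish. Define $B_j\subseteq F[Y]_{\le L}$ from $\widetilde W$ in the same way.

We have $\sum_i\dim A_i=\dim W$ and $\dim A_i\le2L$. So at least $N/(40k^3)$ of the $A_i$ have dimension at least $L/(20k^3)$. Likewise, at least $\widetilde N/(40k^3)$ of the $B_j$ do.

Let $\overline{A_iB_j}$ be the image of $A_iB_j$ in $\mathcal O(U,e)$. Ordering the pairs $(i,j)$ lexicographically shows that the image in Claim~\ref{cl:image} has dimension at least $\sum_{i,j}\dim\overline{A_iB_j}$. By Claim~\ref{cl:small} and \eqref{eq:N}, there is therefore a pair with $\dim A_i,\dim B_j\ge L/(20k^3)$ and
\[
\dim\overline{A_iB_j}=O\Big(\frac{q_0^{2k}t}{e'N\widetilde N}\Big)=O(eL).
\]
Both $L/e$ and $|U|e/L$ tend to infinity with $t$. Lemma~\ref{lem:hilbert} now completes the proof.\qed

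\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:main2}}\label{sec:main}
We treat the two theorems together, over $F=\overline{\F}_p$.
\begin{itemize}
\item For Theorem~\ref{thm:main}, put $U=\{(x,f(x)):x\in X\}$, $t=|H|$, $d=(p-1)/t$ and $\Phi(x,y)=(x^p,y^p)$.
\item For Theorem~\ref{thm:main2}, put $U=\{(z,z^p):z\in A\}$ and $\Phi(x,y)=(y^p,x^p)$. Note that $z\in S$ if and only if $z^p/z\in\mu_t$.
\end{itemize}
In both cases $\mathcal D_U\subseteq\mu_t$. Also, $\Phi$ is the Frobenius map of an $\F_p$-structure on the plane for which all points of $U$ are rational.

We will show that all but $O(\log(2+t/|U|))$ points of $U$ lie on an irreducible curve
\begin{equation}\label{eq:11}
c_1xy+c_2x+c_3y+c_4=0\qquad(c_1c_4\ne c_2c_3)
\end{equation}
defined over $\F_p$. In the first case such a curve is the graph of a M\"obius transformation over $\F_p$. In the second case the equation can be scaled so that $c_1,c_4\in\F_p$ and $c_3=c_2^p$. Its rational points then form a line or a circle.

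Suppose that $U$ is not collinear. Projecting from a point of $U$ off a given line shows that
\begin{equation}\label{eq:line}
\text{every line contains at most $t$ points of $U$.}
\end{equation}
Hence $|U|\le t^2$. The assertion is therefore trivial for bounded $t$, and we assume that $t$ is large. In particular, $p\ge3t/2$.

Theorem~\ref{thm:curve} gives a curve $\C$ of bounded degree such that $U_1=U\cap\C$ has size $\gg|U|$. Since $\Phi(\C)$ also contains $U_1$, B\'ezout's theorem shows that $\C$ is defined over $\F_p$. The functions $x$ and $y$ are nonconstant on $\C$. They are separable because $p$ is large. For $b\in U$, define a rational function on $\C$ by
\[
\phi_b=\frac{y-y(b)}{x-x(b)}.
\]
Then $\phi_b(a)^t=1$ for all $a\in U_1\setminus\{b\}$.

Call a sequence $b_1,\dots,b_m\in U$ \emph{triangular} if each $\phi_{b_i}$ has a simple zero or pole at a place where all the earlier $\phi_{b_j}$ are units. The $\phi_{b_i}$ are then multiplicatively independent, both modulo constants and modulo $d$-th powers.

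\begin{claim}\label{cl:tri}
Every triangular sequence has length $O(\log(2+t/|U|))$.
\end{claim}
\begin{poc}
First let $t\le p^{3/4}$, and suppose that $b_1,b_2$ is triangular. Each of $\phi_{b_1}^t$ and $\phi_{b_2}^t$ has order $\pm t$ at some place, and so has nonzero differential. Theorem~\ref{thm:CZ} gives $|U_1|=O(t^{2/3}+t^2/p)=O(t^{2/3})$, a contradiction.

Now let $t>p^{3/4}$, and let $m$ be the least positive integer with $d^m|U_1|\ge4p$. Since $p\le2dt$, we have $m=O(\log(2+t/|U|))$. Suppose that $b_1,\dots,b_m$ is triangular, and consider the cover $\mathcal Y$ of $\C$ given by
\[
w_i^d=\phi_{b_i}\qquad(1\le i\le m).
\]
By Kummer theory, $\mathcal Y$ is irreducible and has degree $d^m$ over $\C$. The cover is tame and is branched at $O(m)$ places, so its genus is $O(md^m)$.

We have $\phi_b\circ\Phi=\phi_b^{\,p}$ in the first case and $\phi_b\circ\Phi=\phi_b^{-p}$ in the second. So $\mathcal Y$ is defined over $\F_p$, with Frobenius acting by $w_i\mapsto w_i^{p}$ or $w_i\mapsto w_i^{-p}$ respectively. Let $a\in U_1$ be a nonsingular point of $\C$ other than the $b_i$. The $d^m$ points above $a$ satisfy $w_i^{dt}=1$. As $dt$ equals $p-1$ or $p+1$ respectively, they are all rational. Weil's bound, which allows at most $p+1+2g\sqrt p$ rational points on a smooth projective curve of genus $g$, now gives
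\[
d^m(|U_1|-O(m))\le p+1+O(md^m\sqrt p).
\]
By the choice of $m$, this implies $|U_1|=O(\sqrt p\log p)$. But $|U_1|\gg t^{2/3+\eps}\ge p^{1/2+3\eps/4}$, a contradiction.
\end{poc}

Take a triangular sequence $b_1,\dots,b_m$ of maximal length, possibly empty. Let $\mathcal Z$ be the set of places consisting of the zeros and poles of the $\phi_{b_i}$, the poles and ramification points of $x$ and $y$, and the places above singular points of $\C$. Then $|\mathcal Z|=O(m+1)$.

Since $x$ and $y$ are injective on $U$, for all but $2|\mathcal Z|$ points $b\in U$ neither $x-x(b)$ nor $y-y(b)$ vanishes at a place in $\mathcal Z$. Fix such a point $b$, which exists by Claim~\ref{cl:tri}. Both functions have only simple zeros. By maximality, $\phi_b$ has no simple zero or pole outside $\mathcal Z$. So the two functions have the same zeros, and each of these zeros is centered at $b$.

It follows that $b$ is a nonsingular point of $\C$, and that each function has exactly one zero. Thus $x$ and $y$ have degree $1$ on $\C$. Hence $\C$ has the form \eqref{eq:11}, and it contains all but $2|\mathcal Z|$ points of $U$. By Claim~\ref{cl:tri}, this proves Theorem~\ref{thm:main} and the first part of Theorem~\ref{thm:main2}.

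It remains to prove Corollary~\ref{cor:main} and the last sentence of Theorem~\ref{thm:main2}. Suppose that $|U|>t$ and that $U$ is not collinear. Taking $\eps=1/4$, we find a curve \eqref{eq:11} containing all but $O(1)$ points of $U$. If this curve is a line, it contains at most $t$ points of $U$ by \eqref{eq:line}. Otherwise it is an irreducible conic. The secants through one of its points then have distinct slopes, so it contains at most $t+1$ points of $U$. In either case $|U|\le t+O(1)$, as required.\qed

\begin{thebibliography}{99}
\bibitem{AY22} S. Asgarli and C. H. Yip, Van Lint--MacWilliams' conjecture and maximum cliques in Cayley graphs over finite fields, \emph{J. Combin. Theory Ser. A} 192 (2022), 105667.
\bibitem{BEHW96} R. D. Baker, G. L. Ebert, J. Hemmeter, and A. Woldar, Maximal cliques in the Paley graph of square order, \emph{J. Statist. Plann. Inference} 56 (1996), 33--38.
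\bibitem{B84} A. Blokhuis, On subsets of $GF(q^2)$ with square differences, \emph{Indag. Math.} 46 (1984), 369--372.
\bibitem{C60} L. Carlitz, A theorem on permutations in a finite field, \emph{Proc. Amer. Math. Soc.} 11 (1960), 456--459.
\bibitem{Co26} A. Cochrane, Breaking the square-root barrier for Paley cliques and bilinear character sums, arXiv:2612.36673, 2026.
\bibitem{CZ13} P. Corvaja and U. Zannier, Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields, \emph{J. Eur. Math. Soc.} 15 (2013), 1927--1942.
\bibitem{D47} F. J. Dyson, The approximation to algebraic numbers by rationals, \emph{Acta Math.} 79 (1947), 225--240.
\bibitem{GKSV18} S. Goryainov, V. V. Kabanov, L. Shalaginov, and A. Valyuzhenich, On eigenfunctions and maximal cliques of Paley graphs of square order, \emph{Finite Fields Appl.} 52 (2018), 361--369.
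\bibitem{GK16} V. Guruswami and S. Kopparty, Explicit subspace designs, \emph{Combinatorica} 36 (2016), 161--185.
\bibitem{HP21} B. Hanson and G. Petridis, Refined estimates concerning sumsets contained in the roots of unity, \emph{Proc. Lond. Math. Soc. (3)} 122 (2021), 353--358.
\bibitem{KW26} A. Kiem and F. Wei, Explicit fractalizers: prime-order Paley graphs and other Cayley graphs, arXiv:2609.33526, 2026.
\bibitem{L14} C. Lecouvey, Pl\"unnecke and Kneser type theorems for dimension estimates, \emph{Combinatorica} 34 (2014), 331--358.
\bibitem{LS83} L. Lov\'asz and A. Schrijver, Remarks on a theorem of R\'edei, \emph{Studia Sci. Math. Hungar.} 16 (1983), 449--454.
\bibitem{M62} R. McConnel, Pseudo-ordered polynomials over a finite field, \emph{Acta Arith.} 8 (1962/63), 127--151.
\bibitem{P12} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, \emph{Combinatorica} 32 (2012), 721--733.
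\bibitem{Szi99} P. Sziklai, On subsets of $GF(q^2)$ with $d$th power differences, \emph{Discrete Math.} 208/209 (1999), 547--555.
\bibitem{Szo99} T. Sz\H{o}nyi, Around R\'edei's theorem, \emph{Discrete Math.} 208/209 (1999), 557--575.
\bibitem{XY26} M. Xiong and C. H. Yip, Extensions of the Carlitz--McConnel and Blokhuis--Sziklai theorems for unions of cyclotomic classes, arXiv:2604.04126, 2026.
\bibitem{Y25} C. H. Yip, A strengthening of McConnel's theorem on permutations over finite fields, \emph{Canad. Math. Bull.} 68 (2025), 213--218.
\end{thebibliography}

\end{document}
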